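\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Span}{{\rm Span}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of Fischler's theorems on values of $L$-functions with periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f:\Z\to\C$ be a non-zero function of period $T$. Fischler proved that the values $L(f,s)$, with $s\leq a$ of a given parity, span a $\Q$-vector space of dimension at least $\frac{1-\eps}{1+\log 2}\log a$, and that at least $2^{(1-\eps)\frac{\log a}{\log\log a}}$ of them lie outside any given finite-dimensional space. His proof rests on a generalization of Shidlovsky's lemma.

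We give a short elementary proof of both results, by showing that the dimension is at least $\frac1{22}\sqrt{a/(T\log a)}$ for large $a$. Bounds of this order are due to Fischler for the Riemann zeta function and to Mistiaen for Dirichlet characters, again by means of Shidlovsky's lemma. Our argument uses the box principle, the difference equation satisfied by the generating function of the values $L(f,s)$, and Cramer's rule.
\end{abstract}

\noindent{\bf MSC 2020:} 11J72 (Primary); 11M06, 11M35, 11J13 (Secondary).

\bigskip

This paper deals with the numbers
$$L(f,s)=\sum_{m=1}^\infty \frac{f(m)}{m^s},$$
where $f:\Z\to\C$ is periodic and $s\geq 2$ is an integer. They include the values of Dirichlet $L$-functions and, up to rational factors, the Hurwitz zeta values $\zeta(s,u/T)$ with $1\leq u\leq T$. We first recall what is known for the Riemann $\zeta$ function.

After Ap\'ery's proof \cite{Apery} that $\zeta(3)\notin\Q$, Ball and Rivoal \cite{BR, RivoalCRAS} showed that the odd zeta values up to $\zeta(a)$ span a $\Q$-vector space of dimension at least $\frac{1+o(1)}{1+\log 2}\log a$. The lower bound for the number of irrationals among them was raised to $2^{(1-o(1))\frac{\log a}{\log\log a}}$ by Fischler, Sprang and Zudilin \cite{FSZ}, and then to a constant times $\sqrt{a/\log a}$ by Lai and Yu \cite{LY}. A further factor $\sqrt{\log\log a}$ has recently been gained in \cite{FLSZ}, with the Hankel determinant method that Fauzan applied to $\zeta(5)$. The proofs in these three papers are elementary, but they give no such bound for the dimension.

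\bigskip

Let us turn to a general periodic function. From now on $T\geq1$ is an integer, $p\in\{0,1\}$, and
$$S_a=\{s\in\Z \, : \, 2\leq s\leq a,\ s\equiv p \bmod 2\}.$$
One fixes the parity because, for a Dirichlet character, every other value is an algebraic multiple of a power of $\pi$. Nishimoto \cite{Nishimoto} extended the Ball--Rivoal theorem to functions of period $T$, with $T+\log 2$ in the denominator. The two main results of Fischler's paper \cite{F20} remove this dependence on $T$ and extend the theorem of \cite{FSZ}.

\begin{Th}[Fischler] \label{th1}
Let $\eps>0$, and let $a$ be large enough in terms of $T$ and $\eps$. Then every non-zero $T$-periodic function $f:\Z\to\C$ satisfies
$$\dim_\Q\Span_\Q\{L(f,s) : s\in S_a\}\geq \frac{1-\eps}{1+\log 2}\log a.$$
\end{Th}

\begin{Th}[Fischler] \label{th2}
Let $\eps>0$, let $E\subset\C$ be a $\Q$-vector space of finite dimension, and let $a$ be large enough in terms of $T$, $\eps$ and $\dim E$. Then every non-zero $T$-periodic function $f:\Z\to\C$ satisfies
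$$\#\{s\in S_a : L(f,s)\notin E\}\geq 2^{(1-\eps)\frac{\log a}{\log\log a}}.$$
\end{Th}

In \cite{F20}, hypergeometric linear forms are related to a Pad\'e approximation problem for polylogarithms. The generalization of Shidlovsky's lemma proved in \cite{F18}, which relies on differential Galois theory, then allows Siegel's linear independence criterion to be applied. Sprang's arithmetic lemma, the prime number theorem and (for Theorem \ref{th2}) an elimination procedure are needed as well.

\bigskip

Our aim is to prove both theorems without any of these tools. We obtain them as immediate consequences of a single stronger estimate.

\begin{Th} \label{th3}
Let $a$ be large enough in terms of $T$. Then every non-zero $T$-periodic function $f:\Z\to\C$ satisfies
$$\dim_\Q\Span_\Q\{L(f,s) : s\in S_a\}\geq \frac1{22}\sqrt{\frac{a}{T\log a}}.$$
\end{Th}

This order of magnitude is not new. Fischler \cite{F26} proved the lower bound $0.21\sqrt{a/\log a}$ for odd zeta values. Mistiaen \cite{Mistiaen} extended it to Dirichlet characters, over a cyclotomic field, through a more general construction with periodic coefficients. Their numerical constants are better than ours. Both papers use the generalized Shidlovsky lemma and a refinement of Siegel's criterion. What we contribute is the proof, which treats all periodic functions at once. Besides elementary complex analysis, it only calls on Dirichlet's approximation theorem and on the Chebyshev-type bound
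\begin{equation}\label{eqlcm}
d_n:={\rm lcm}(1,2,\ldots,n)\leq 3^n \qquad (n\geq1)
\end{equation}
of Hanson \cite{Hanson}. Any bound $C^n$ would do, at the expense of the constant $\frac1{22}$.

\bigskip

The strategy is the following. If the dimension is small, Dirichlet's theorem lets us replace $f$ with an integer-valued function for which all $L(f,s)$, $s\in S_a$, are very close to integers. The generating function $\Psi$ of these numbers satisfies a difference equation, which carries this information from $0$ to every multiple of $T$. The box principle provides a combination of derivatives of $\Psi$, with polynomial coefficients, which is small on a large disc. Once the $L(f,s)$ are rounded to integers, this combination has many zeros of high order. A non-zero polynomial then turns out to have more zeros than its degree.

Three ingredients come from \cite{F26}: the idea of a non-explicit construction, the use of a number of derivatives proportional to $a$, and denominators of size $a^{O(N)}$ in degree $N$. Other debts are listed in \S \ref{subsecconnection}.

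\bigskip

In \S \ref{secdio} we prove Proposition \ref{propdio}, a statement on simultaneous approximation. The three theorems are deduced from it in \S \ref{secded}.

\section{Diophantine construction} \label{secdio}

This section is devoted to Proposition \ref{propdio}, stated in \S \ref{subsecstate}. We introduce the generating function in \S \ref{subsecpsi} and the auxiliary function in \S \ref{subsecaux}. Zeros are counted from above in \S \ref{subseczero}, and from below in \S \ref{subsecarith}.

\subsection{Statement of the result} \label{subsecstate}

We write $|f|=\max_m|f(m)|$, and $\norm{y}$ for the distance from a real number $y$ to $\Z$. Put
$$J=\Big\lfloor \frac{a}{6T}\Big\rfloor \qquad\mbox{and}\qquad \kappa=\frac13\sqrt{\frac{a}{T\log a}}.$$
Since $9\log 2>6$, every integer $a$ large enough in terms of $T$ satisfies
\begin{equation}\label{eqa}
a\geq e^{10},\qquad J\geq 4,\qquad (\kappa+7)^2\log_2 a<J,
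\end{equation}
where $\log_2$ is the logarithm in base $2$.

\begin{Prop}\label{propdio}
Assume \eqref{eqa}, and let the integer $N$ be large enough in terms of $a$ and $T$. Then no non-zero $T$-periodic function $f:\Z\to\Z$ satisfies
\begin{equation}\label{eqhyp}
|f|\leq a^{\kappa N}\qquad\mbox{and}\qquad \norm{L(f,s)}\leq a^{-7N}\ \mbox{ for all } s\in S_a.
\end{equation}
\end{Prop}

For the rest of \S \ref{secdio} we suppose that $N$ is large and that such a function $f$ exists. In estimates as $N\to\infty$, the implied constants depend only on $a$ and $T$.

\subsection{The generating function} \label{subsecpsi}

Let $g(m)=f(m)$ for $m\geq0$ and $g(m)=(-1)^pf(-m)$ for $m<0$. The meromorphic function
\begin{equation}\label{eqpsi}
\Psi(x)=\frac{g(0)}{x}+\sum_{m\in\Z\setminus\{0\}} g(m)\Big(\frac1{x-m}+\frac1m\Big)
\end{equation}
has at most a simple pole at each integer $m$, with residue $g(m)$, and no other pole. Expanding in geometric series and pairing $m$ with $-m$, we find
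\begin{equation}\label{eqtaylor}
\Psi(x)=\frac{g(0)}x-2\sum_{\substack{s\geq2\\ s\equiv p\bmod 2}}L(f,s)\,x^{s-1}\qquad (0<|x|<1).
\end{equation}
Moreover $\Psi$ satisfies the difference equation
\begin{equation}\label{eqdiff}
\Psi(x)-\Psi(x-t)=\sum_{|m|\leq |t|}\frac{g(m)-g(m-t)}{x-m}\qquad (t\in T\Z).
\end{equation}
Indeed the left-hand side is the limit of $\sum_{|m|\leq R}\big(\frac{g(m)}{x-m}-\frac{g(m)}{x-t-m}\big)$ as $R\to\infty$. Shifting the index in the second term leaves $2|t|$ boundary terms, which tend to $0$, and we have $g(m)=g(m-t)$ whenever $|m|>|t|$.

\bigskip

We now round the numbers $L(f,s)$. For $s\in S_a$, let $\ell_s$ be the integer nearest to $L(f,s)$. Let $\Omega$ be the union of the disjoint discs $|x-t|<1/2$, $t\in T\Z$. On the disc centred at $t$ we put
$$\eta(x)=-2\sum_{s\in S_a}\big(L(f,s)-\ell_s\big)(x-t)^{s-1}.$$
Thus $\eta$ is holomorphic and $T$-periodic on $\Omega$, and \eqref{eqhyp} gives
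\begin{equation}\label{eqeta}
|\eta(x)|\leq 2a^{-7N}\qquad (x\in\Omega).
\end{equation}
Let $\wt\Psi=\Psi-\eta$ on $\Omega$. By \eqref{eqtaylor} and \eqref{eqdiff}, for each $t\in T\Z$ there are integers $e_{t,m}$ such that
\begin{equation}\label{eqlocal}
\wt\Psi(x)=\sum_{|m|\leq|t|}\frac{e_{t,m}}{x-m}-2\sum_{s\in S_a}\ell_s(x-t)^{s-1}+O\big((x-t)^a\big)\qquad\mbox{as } x\to t.
\end{equation}

\subsection{Construction of the auxiliary function} \label{subsecaux}

To a family of $JN$ integers $b_{j,k}$, with $0\leq j<J$ and $2N<k\leq 3N$, we attach
\begin{equation}\label{eqphi}
B_j(x)=\sum_{k=2N+1}^{3N}b_{j,k}\binom{x+N}{k},\qquad
\Phi=\sum_{j=0}^{J-1}(B_j\Psi)^{(j)},\qquad
\wt\Phi=\sum_{j=0}^{J-1}(B_j\wt\Psi)^{(j)}.
\end{equation}
Each polynomial $B_j$ has degree at most $3N$, maps $\Z$ to $\Z$, and vanishes at all integers $m$ with $|m|\leq N$. In particular $\Phi$ is holomorphic for $|x|<N+1$.

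\begin{Lem}\label{lemaux}
There exist integers $b_{j,k}$, not all zero, such that $|b_{j,k}|\leq a^N$ and
$$|\Phi(x)|\leq 4a^{-5N}\qquad\mbox{for } |x|\leq N/2.$$
\end{Lem}

\begin{proof}
Consider first any family with $|b_{j,k}|\leq a^N$. For $|x|\leq N+1$ and $k\leq 3N$ we have $\big|\binom{x+N}{k}\big|\leq\binom{2N+k}{k}\leq 2^{5N}$, so that
\begin{equation}\label{eqB}
|B_j(x)|\leq N(32a)^N\qquad (|x|\leq N+1).
\end{equation}
On the circle $|x|=N+\frac12$ we have $|x-m|\geq |m|/(2N+2)$ for all $m\in\Z$, hence $\Psi(x)=O(N^2|f|)$ by \eqref{eqpsi}. Since $a>32$ and $N$ is large, Cauchy's inequalities give $|\Phi(x)|\leq a^{(\kappa+2)N}$ for $|x|\leq N$. Setting $K=\lceil(\kappa+7)N\log_2a\rceil$, we deduce that
$$\Phi(x)=\sum_{\nu\geq0}c_\nu\Big(\frac xN\Big)^\nu\quad\mbox{with } c_\nu\in\R \mbox{ and } |c_\nu|\leq a^{(\kappa+2)N}\leq 2^Ka^{-5N}.$$

The point $(c_0,\ldots,c_{K-1})$ therefore lies in one of $2^{K(K+1)}$ fixed cubes of side $a^{-5N}$. There are $a^{JN^2}$ families with $0\leq b_{j,k}<a^N$, and $K(K+1)<JN^2\log_2a$ for large $N$ by \eqref{eqa}. So two distinct families give points in the same cube. Their difference satisfies $|b_{j,k}|\leq a^N$, and $|c_\nu|\leq a^{-5N}$ for $\nu<K$. For this family and $|x|\leq N/2$ we get
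\[|\Phi(x)|\leq a^{-5N}\sum_{\nu<K}2^{-\nu}+2^Ka^{-5N}\sum_{\nu\geq K}2^{-\nu}\leq 4a^{-5N}.\qedhere\]
\end{proof}

From now on $B_j$, $\Phi$ and $\wt\Phi$ correspond to the family given by Lemma \ref{lemaux}.

\subsection{A zero estimate} \label{subseczero}

The next lemma takes the place of Shidlovsky's.

\begin{Lem}\label{lemzero}
If $\wt\Phi$ vanishes to order at least $w>JT$ at each of $n>J$ consecutive multiples of $T$, then
$$(n-J)(w-JT)\leq 3(J+1)N+O(1).$$
\end{Lem}

We prove it in three steps. The idea is that the translates of $\Phi$ generate, over $\R(x)$, a function with no zero of high order: usually the constant $1$.

\bigskip

\noindent{\bf Step 1:} The space spanned by the translates of $\Phi$.

\medskip

As $f\neq0$, there are infinitely many integers at which $\Psi^{(j)}$ has a pole of order exactly $j+1$ for every $j$. Hence $1,\Psi,\ldots,\Psi^{(J-1)}$ are linearly independent over $\R(x)$. Let $W$ be the $\R(x)$-vector space they span. Leibniz' rule gives
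$$\Phi=\sum_{j=0}^{J-1}A_j\Psi^{(j)}\in W,\qquad A_j\in\R[x],\quad \deg A_j\leq 3N.$$
If $h$ is the largest index with $B_h\neq0$, then $A_h=B_h$ and $A_j=0$ for $j>h$.

Write $(\sigma F)(x)=F(x+T)$. By \eqref{eqdiff}, $\sigma\Psi-\Psi\in\R(x)$, so $W$ is stable under $\sigma$. Let $F\mapsto\wt F$ be the $\R(x)$-linear map, from $W$ to the meromorphic functions on $\Omega$, which sends $1$ to $1$ and $\Psi^{(j)}$ to $\wt\Psi^{(j)}$. It sends $\Phi$ to the function $\wt\Phi$ of \eqref{eqphi}. It commutes with $\sigma$, because the periodicity of $\eta$ gives $\sigma\wt\Psi-\wt\Psi=\sigma\Psi-\Psi$.

Let $U\subset W$ be the $\R(x)$-span of all $\sigma^k\Phi$, $k\geq0$. As soon as one of these functions is a combination of the preceding ones, the span of the latter is stable under $\sigma$. Therefore $U$ has a basis $\Phi,\sigma\Phi,\ldots,\sigma^{r-1}\Phi$, with $1\leq r\leq J+1$.

\bigskip

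\noindent{\bf Step 2:} The space $U$ contains an $\R$-linear combination $\Theta$ of $1,\Psi,\ldots,\Psi^{(J-1)}$ such that $\wt\Theta$ has order at most $JT$ at every point of $T\Z$ (poles have negative order).

\medskip

Let $\Delta=\sigma-1$. For every $k\geq 0$ we have $\Delta^k\Phi\in U$ and
$$\Delta^k\Phi\equiv\sum_{j=0}^{J-1}(\Delta^kA_j)\Psi^{(j)}\pmod{\R(x)}.$$
In particular $\Delta^{3N+1}\Phi$ is a rational function. If it is non-zero, then $1\in U$ and we take $\Theta=1$.

Suppose now that $\Delta^{3N+1}\Phi=0$, and let $m\in\Z$. The coefficient of $(x-m)^{-h-1}$ in the Laurent expansion of $\Phi$ at $m$ is $(-1)^hh!\,A_h(m)g(m)$. So the sequence $k\mapsto A_h(m+kT)g(m+kT)$, $k\in\Z$, has vanishing differences of order $3N+1$: it is a polynomial in $k$. As $A_h\neq 0$, comparing large positive and large negative $k$ yields
\begin{equation}\label{eqpar}
f(m)=(-1)^pf(-m)\qquad\mbox{for all } m\in\Z.
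\end{equation}
(This is the classical case, in which the $L(f,s)$ involve powers of $\pi$.) Then $g=f$, and $\Psi$ is $T$-periodic by \eqref{eqdiff}. With $k=\max_j\deg A_j$, a real multiple of $\Delta^k\Phi$ is therefore of the form
$$\Theta=\sum_{j=0}^{J-1}\gamma_j\Psi^{(j)},\qquad\gamma_j\in\R,\quad\max_j|\gamma_j|=1.$$
Up to an additive constant, $\Psi(x)=\frac\pi T\sum_{m=1}^Tf(m)\cot\frac{\pi(x-m)}T$. This is a rational function of $z=e^{2\pi ix/T}$ whose poles on the Riemann sphere are simple and lie among the $T$-th roots of unity. Since $\frac{d}{dx}=\frac{2\pi i}Tz\frac{d}{dz}$, the function $\Theta$ is rational in $z$ of degree at most $JT$. It is non-zero by Step~1, so its order at $x=0$ is at most $JT$.

The last argument applies to every real $T$-periodic $f\neq0$ satisfying \eqref{eqpar} and every $\gamma\in\R^J\setminus\{0\}$. In other words, the Laurent coefficients of $\Theta$ at $0$ with indices $-J,\ldots,JT$, which are bilinear in $(f,\gamma)$, have no common zero on the compact set $|f|=\max_j|\gamma_j|=1$. On this set their maximum modulus is thus at least some $\delta>0$, depending only on $J$ and $T$. The same lower bound holds for our function $f$, because $|f|\geq1$. By \eqref{eqeta} and Cauchy's inequalities, passing from $\Theta$ to $\wt\Theta=\Theta-\sum_j\gamma_j\eta^{(j)}$ changes these coefficients by $O(a^{-7N})$. For large $N$, the order of $\wt\Theta$ is therefore at most $JT$ at $0$, and by periodicity at every point of $T\Z$.

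\bigskip

\noindent{\bf Step 3:} Cramer's rule.

\medskip

Let $Q(x)=\prod_{|m|\leq JT}(x-m)^J$; it does not depend on $N$. For $0\leq j<J$ and $0\leq k\leq J$, Eq.~\eqref{eqdiff} shows that $Q\cdot(\sigma^k\Psi-\Psi)^{(j)}$ is a polynomial of degree at most $\deg Q$. Hence, in the basis $1/Q,\Psi,\ldots,\Psi^{(J-1)}$ of $W$, the coordinates of $\Phi,\ldots,\sigma^{r-1}\Phi$ are polynomials of degree at most $3N+\deg Q$. They form a matrix of rank $r$. Let $\rho$ be a non-zero $r\times r$ minor of it, so that
$$\deg\rho\leq (J+1)(3N+\deg Q)=3(J+1)N+O(1).$$
The coordinates of $\Theta\in U$ are polynomials too. By Cramer's rule, $\rho\,\Theta=\sum_{k<r}u_k\,\sigma^k\Phi$ with $u_k\in\R[x]$. Applying the map $F\mapsto\wt F$, we obtain
$$\rho(x)\,\wt\Theta(x)=\sum_{k=0}^{r-1}u_k(x)\,\wt\Phi(x+kT).$$
The right-hand side vanishes to order at least $w$ at the first $n-J$ of the given points. By Step~2, $\rho$ vanishes to order at least $w-JT$ at each of them. Thus $(n-J)(w-JT)\leq\deg\rho$, and Lemma \ref{lemzero} follows. \qed

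\subsection{Arithmetic properties and end of the proof} \label{subsecarith}

A polynomial is called integer-valued if it maps $\Z$ to $\Z$. The following lemma is essentially known (see \cite{Farhi} and \cite[Lemma 2]{F26}); we include its proof.

\begin{Lem}\label{lemden}
Let $M\geq a$ be an integer, and let $P$ be an integer-valued polynomial of degree at most $M$.
\begin{enumerate}
\item[$(i)$] If $m\in\Z$ and $P(m)=0$, then $d_MP(x)/(x-m)$ is integer-valued.
\item[$(ii)$] For $0\leq\nu\leq a$, the polynomial $\big(\prod_{l=1}^a d_{\lfloor M/l\rfloor}\big)P^{(\nu)}$ is integer-valued.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $(\Delta_1P)(x)=P(x+1)-P(x)$. For $m\in\Z$, Newton's interpolation formula can be written as
$$\frac{P(x)-P(m)}{x-m}=\sum_{k=1}^M\frac{(\Delta_1^kP)(m)}{k}\binom{x-m-1}{k-1},$$
which proves $(i)$. Letting $x\to m$ gives $P'=\sum_{k\geq1}(-1)^{k-1}\Delta_1^kP/k$. By iteration, $P^{(\nu)}$ is a sum of terms
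$$\pm\frac{\Delta_1^{k_1+\cdots+k_\nu}P}{k_1\cdots k_\nu}\qquad\mbox{with } k_1,\ldots,k_\nu\geq 1 \mbox{ and } k_1+\cdots+k_\nu\leq M.$$
The $l$-th largest of $k_1,\ldots,k_\nu$ is at most $M/l$, so it divides $d_{\lfloor M/l\rfloor}$. This proves $(ii)$.
\end{proof}

We can now complete the proof of Proposition \ref{propdio}. Take $M=3N+a$ and $D=d_M\prod_{l=1}^ad_{\lfloor M/l\rfloor}$. Since $\log a\geq10$ we have $3(2+\log a)\log3<4\log a$, so that \eqref{eqlcm} gives, for large $N$,
$$D\leq 3^{M(2+\log a)}\leq a^{4N}.$$

Let $t\in T\Z$ with $|t|\leq N/2-1$, and let $0\leq\nu<a-J$. The polynomial $B_j$ is integer-valued and vanishes at every integer $m$ with $|m|\leq|t|$. By \eqref{eqlocal} and Lemma \ref{lemden}$(i)$, the function $d_MB_j\wt\Psi$ agrees at $t$, up to $O((x-t)^a)$, with an integer-valued polynomial of degree at most $M$. Hence $\wt\Phi$ is holomorphic at $t$. As $j+\nu<a$ for all $j<J$, Lemma \ref{lemden}$(ii)$ yields
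$$D\,\wt\Phi^{(\nu)}(t)=D\sum_{j=0}^{J-1}(B_j\wt\Psi)^{(j+\nu)}(t)\in\Z.$$
On the other hand $\wt\Phi=\Phi-\sum_j(B_j\eta)^{(j)}$. On the disc $|x-t|<1/2$, the functions $\Phi$ and $B_j\eta$ are $O(a^{-5N})$, by Lemma \ref{lemaux}, \eqref{eqeta} and \eqref{eqB}. Cauchy's inequalities show that the above integer is $O(a^{-N})$. It is therefore zero when $N$ is large.

So $\wt\Phi$ vanishes to order at least $w=a-J$ at $n=N/T+O(1)$ consecutive multiples of $T$. Since $a\geq6JT$ we have $w-JT\geq4JT$, and Lemma \ref{lemzero} gives
$$4JN\leq3(J+1)N+O(1).$$
As $J\geq4$, this is false for large $N$. Proposition \ref{propdio} is proved. \qed

\section{Deduction of Theorems \ref{th1}, \ref{th2} and \ref{th3} from Proposition \ref{propdio}} \label{secded}

We prove Theorem \ref{th3} first, then Theorems \ref{th1} and \ref{th2}. In \S \ref{subsecconnection} we compare the argument with earlier ones.

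\subsection{Proof of Theorem \ref{th3}}

Dirichlet's approximation theorem states that for any $\xi_1,\ldots,\xi_d\in\R$ and any integer $H\geq1$, there is an integer $q$ with $1\leq q\leq H^d$ and $\norm{q\xi_l}\leq1/H$ for all $l$.

Let $a$ satisfy \eqref{eqa}, and let $f:\Z\to\C$ be non-zero and $T$-periodic. Taking real or imaginary parts is $\Q$-linear, so it does not increase the dimension to be bounded. We may therefore assume that $f$ is real-valued. The subgroup of $\R$ generated by $f(1),\ldots,f(T)$ and the $L(f,s)$, $s\in S_a$, has a $\Z$-basis $\xi_1,\ldots,\xi_d$, with
$$d\leq T+\dim_\Q\Span_\Q\{L(f,s):s\in S_a\}.$$
Apply Dirichlet's theorem with $H=Na^{7N}$, where $N\to\infty$; the implied constants may now depend on $f$ and on this basis. Then $\norm{qf(m)}$ and $\norm{qL(f,s)}$ are $O(1/H)$ for $m\in\Z$ and $s\in S_a$.

Let $f_N(m)$ be the integer nearest to $qf(m)$. For large $N$ the function $f_N$ is $T$-periodic, and it is non-zero because $|qf|\geq|f|>0$. Since
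$$|L(f_N,s)-qL(f,s)|\leq\zeta(2)\,|f_N-qf|=O(1/H),$$
we also have $\norm{L(f_N,s)}\leq a^{-7N}$ for all $s\in S_a$ when $N$ is large. Proposition \ref{propdio} now forces
$$a^{\kappa N}<|f_N|=O(q)=O\big(N^da^{7dN}\big).$$
Letting $N\to\infty$ we obtain $d\geq\kappa/7$, so that
$$\dim_\Q\Span_\Q\{L(f,s):s\in S_a\}\geq\frac1{21}\sqrt{\frac a{T\log a}}-T.$$
The only condition imposed on $a$ is \eqref{eqa}, which does not involve $f$. Theorem \ref{th3} follows. \qed

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

Theorem \ref{th1} follows from Theorem \ref{th3} because $\log a=o(\sqrt{a/\log a})$. Next, the span of the $L(f,s)$, $s\in S_a$, is contained in the space generated by $E$ and by those values which lie outside $E$. Hence
$$\#\{s\in S_a:L(f,s)\notin E\}\geq\frac1{22}\sqrt{\frac a{T\log a}}-\dim E.$$
Since $2^{\frac{\log a}{\log\log a}}=a^{o(1)}$, this proves Theorem \ref{th2}. \qed

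\bigskip

The same inequality contains the refinement given at the end of \cite[\S 3.2]{F20}, where $E$ may vary with $a$ subject to $\dim E<\frac\eps7\log a$.

\subsection{Connection to earlier proofs} \label{subsecconnection}

In \cite{F20, F26, Mistiaen} one sums rational functions to obtain small linear forms in $L$-values. One must then show that enough of these forms are independent, and this is done by applying Shidlovsky's lemma to the differential system of the polylogarithms. Our argument is dual to theirs, in the sense that it deals with simultaneous approximations instead of linear forms. Only one function has to be examined, and its translates span a space whose dimension is bounded independently of $N$. This is why a single determinant suffices in \S \ref{subseczero}.

Apart from the ideas of \cite{F26} mentioned in the introduction, several devices are borrowed. Selecting a parity by summing over both positive and negative integers is the method of \cite{F18, F20}. Using the box principle to make a function small on a disc, as in Lemma \ref{lemaux}, is a standard technique in transcendence theory; see Waldschmidt \cite{Waldschmidt}. Deducing a dimension bound from the existence of good simultaneous approximations is also how Fischler and Zudilin \cite{FZ} prove Nesterenko's criterion. Finally, Steps 1 and 3 of \S \ref{subseczero} follow the classical determinant argument of Siegel and Shidlovsky, with translation in place of differentiation. A difference equation is also used for non-vanishing, in the setting of Hankel determinants, in \cite[\S 5]{FLSZ}.

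\end{document}
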